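# Closures of integral local systems without unipotence or normal crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnell proved that an integral local system with unipotent monodromy along a normal crossing divisor has analytic closure in Deligne's canonical extension, with locally toric normalization. We give a necessary and sufficient condition for this conclusion, valid for arbitrary monodromy and every Deligne extension. For the usual extension, the only obstruction is a totally positive monodromy eigenvalue different from 1. We then treat arbitrary boundaries in a complex manifold: after the extension is modified by finitely many derivatives, the closure is a submanifold, and we identify it. Examples show that neither the modification nor the smoothness of the base can be omitted.

## 1. Introduction

Let $X$ be a complex manifold of dimension $n$, and let $j:U\hookrightarrow X$ be the complement of a nowhere dense closed analytic subset. Let $\mathcal H$ be a local system of finitely generated free abelian groups on $U$. Its total space $T$ is a closed submanifold of the flat bundle $\mathcal V=\mathcal O_U\otimes\mathcal H$. We study the closure $\overline T$ of $T$ in extensions of $\mathcal V$ over $X$.

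### 1.1. Known results

Schnell [S1, Theorem 1] assumes that $X\setminus U$ is a normal crossing divisor and that the local monodromy is unipotent. He proves that the closure of $T$ in Deligne's canonical extension is analytic, with locally toric normalization. Quasi-unipotent monodromy is accessible through a ramified cover; compare [SS, §1.5].

Later work removes both assumptions in the presence of a Hodge structure.

* For a polarized variation of weight $-1$, the étalé space of $j_*\mathcal H$ embeds as a closed subspace of the linear space attached to a piece of the Hodge filtration of Saito's Hodge module [S2, Theorem A]. Saito and Schnell [SS] refine this over curves.
* In weight $0$, the classes of bounded self-intersection have analytic closure in an analogous space [S3].

I know of no earlier theorem of this kind for monodromy that is not quasi-unipotent, or for general boundaries without a Hodge structure. Theorems A and B treat these cases.

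### 1.2. Normal crossings: a complete criterion

Suppose $X\setminus U$ is a normal crossing divisor. A *Deligne extension* of $\mathcal V$ is a vector bundle on $X$ extending $\mathcal V$, with logarithmic connection, such that no two eigenvalues of the residue along a branch differ by a nonzero integer.

Near a point $x$, let the divisor be $t_1\cdots t_r=0$, and write $t_j=e^{2\pi iz_j}$. Let $H$ be the lattice of multivalued sections of $\mathcal H$. By Deligne's construction [D, II.5], the extension is the trivial bundle with fibre $H_{\mathbb C}$ and connection $d+\sum R_j\,dt_j/t_j$. The monodromy operators are $A_j=e^{-2\pi iR_j}\in GL(H)$, and $R_j$ is a polynomial in $A_j$. The flat section $h\in H$ is
$$z\longmapsto \exp\Bigl(-2\pi i\sum z_jR_j\Bigr)h .$$

Let $N_j\in\operatorname{End}H_{\mathbb Q}$ be the logarithm of the unipotent part of $A_j$, and put $N(z)=\sum z_jN_j$. Decompose $H_{\mathbb C}=\bigoplus H_\chi$ into nonzero joint generalized eigenspaces, indexed by $\chi\in(\mathbb C^*)^r$. Let $\alpha_{\chi,j}$ be the eigenvalue of $R_j$ on $H_\chi$, and put $\alpha_\chi(z)=\sum\alpha_{\chi,j}z_j$. The $\chi$-component of the flat section $h$ is
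$$e^{-2\pi i\alpha_\chi(z)}\,e^{N(z)}h_\chi. \tag{1}$$

The characters $\chi$ fall into Galois orbits $\omega$, which give a rational decomposition $H_{\mathbb Q}=\bigoplus H_\omega$. For $y\in\mathbb R^r$ put
$$a_\chi(y)=\operatorname{Re}\alpha_\chi(y),\qquad m_\chi(y)=\max\{a_\chi(y),a_{\bar\chi}(y)\},\qquad \delta_\omega=\sum_{\chi\in\omega}m_\chi .$$
Define a polyhedral cone and a subgroup by
$$\Gamma_\omega=\{y\in\mathbb R_{\ge0}^r:\delta_\omega(y)\le0\},\qquad K_\omega=\{m\in\mathbb Z^r:\chi^m=1\text{ for }\chi\in\omega\}.$$
For $h\in H_{\mathbb Q}$, let $S(h)=\{m\in\mathbb Z^r:A^mh=h\}$.

**Theorem A.** *Let $\mathcal H$ have arbitrary monodromy, and fix any Deligne extension. Then $\overline T$ is analytic over a neighbourhood of $x$ if and only if the following hold for every $\omega$ and every $y\in\Gamma_\omega$.*

* **(a)** *$m_\chi(y)=0$ for all $\chi\in\omega$.*
* **(b)** *$y$ lies in the real span of $K_\omega$.*
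* **(c)** *If a rational vector $h\in H_\omega$ satisfies $N(y)h_\chi=0$ for all $\chi\in\omega$ with $a_\chi(y)=a_{\bar\chi}(y)=0$, then $N(y)h=0$.*

*In that case, over a polydisc around $x$, the closures of the connected components of $T$ form a locally finite family with union $\overline T$. For the component through $h$, the normalization of the closure is an open subset of $\mathbb C^{\,n-\operatorname{rk}S(h)}\times Y_\sigma$. Here $Y_\sigma$ is the affine toric variety with lattice $S(h)$ and cone*
$$\sigma=\{y\in S(h)_{\mathbb R}\cap\mathbb R^r_{\ge0}:\ a_\chi(y)\le0\text{ whenever }h_\chi\ne0\}.$$

In Schnell's setting the only character is trivial and $\alpha_\chi=0$, so (a)–(c) hold automatically.

Call an algebraic number *totally positive* if all its conjugates are real and positive.

**Corollary.** *Let the monodromy be arbitrary.*

1. *Suppose the residue eigenvalues have real parts in $[0,1)$. Then $\overline T$ is analytic if and only if no monodromy around a branch of the divisor has a totally positive eigenvalue other than $1$.*
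2. *Suppose they have real parts in $(-1,0]$. Then $\overline T$ is analytic if and only if the local monodromy is unipotent.*
3. *Suppose they lie in $\{0\}\cup\{\alpha\neq1:0<\operatorname{Re}\alpha\le1\}$. Then $\overline T$ is always analytic.*

*Whenever $\overline T$ is analytic, its normalization is locally toric.*

The set in (3) is a system of representatives of $\mathbb C/\mathbb Z$. So it defines an extension for every $\mathcal H$, equal to Schnell's in the unipotent case, for which all of [S1, Theorem 1] holds with no hypothesis on the monodromy.

### 1.3. Arbitrary boundaries

For a coherent sheaf $\mathcal F$, let $\mathbb V(\mathcal F)=\operatorname{Specan}\operatorname{Sym}\mathcal F$. Sections of $\mathcal F$ are fibrewise linear functions on this space, and local generators embed it as a closed subspace of a trivial bundle. If $\mathcal F$ is locally free, it is the total space of $\mathcal F^\vee$.

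Let $X\setminus U$ be arbitrary. By resolution of singularities, choose a proper modification $\pi:X'\to X$, isomorphic over $U$, with $X'$ smooth and $D=X'\setminus U$ a normal crossing divisor. Let $\mathcal L$ be the dual of the Deligne extension on $X'$ with real parts in $[0,1)$.

Choose any coherent $\mathcal F_0\subset\pi_*\mathcal L$ with $\mathcal F_0|_U=\mathcal V^\vee$, for instance $\pi_*\mathcal L$ itself. Let $\mathcal F_k\subset j_*\mathcal V^\vee$ be generated by the covariant derivatives of order at most $k$ of sections of $\mathcal F_0$. These sheaves are coherent, and $\mathbb V(\mathcal F_k)$ restricts over $U$ to the total space of $\mathcal V$.

**Theorem B.** *Let the boundary and the monodromy be arbitrary, and let $E$ be the étalé space of $j_*\mathcal H$. The inclusion of $T$ extends to holomorphic maps $\varepsilon_k:E\to\mathbb V(\mathcal F_k)$. Over any relatively compact open set $X_0\subset X$, the map $\varepsilon_k$ is a closed embedding for all sufficiently large $k$.*

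*Thus the closure of $T$ in $\mathbb V(\mathcal F_k)|_{X_0}$ is the manifold $E|_{X_0}$, which is étale over $X_0$ and independent of all choices. If $\pi$ is the identity and $\mathcal F_0=\mathcal L$, then $k=1$ suffices over all of $X$.*

The idea of using derivatives to separate integral classes comes from [S2]. For a polarized variation of weight $-1$, that paper works with a specific sheaf of half the rank, which Theorem B does not recover. What is new is that no Hodge structure, semisimplicity or quasi-unipotence is needed. For general boundaries our bound on $k$ is not effective.

## 2. Analyticity as a finiteness property

In the setting of Theorem A, the coordinates $t_{r+1},\dots,t_n$ only contribute a product factor, so we omit them. Let $\mathbb C^r$ act linearly on $W=\mathbb C^r\times H_{\mathbb C}$ by
$$z\cdot(t,v)=\Bigl((e^{2\pi iz_j}t_j)_j,\ e^{-2\pi i\sum z_jR_j}v\Bigr).$$
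Write $[h]=((1,\dots,1),h)$. Its orbit is $C(h)\cong\mathbb C^r/S(h)$.

The union of the $C(h)$, for $h\in H$, is a closed submanifold of $(\mathbb C^*)^r\times H_{\mathbb C}$ whose connected components are the orbits. It equals $T$ over the punctured polydisc, and we denote it again by $T$. The action can move any point of $W$ over any given neighbourhood of $t=0$. So $\overline T$ is analytic over some neighbourhood of $0$ if and only if it is analytic in $W$.

**Lemma 1.** *The set $\overline T$ is analytic if and only if the following holds.*

> **(P)** *If $h_k\in H$, and both $\operatorname{Re}z_k$ and $z_k\cdot[h_k]$ are bounded, then along a subsequence $h_k=h$ is constant and $\operatorname{Im}z_k$ is bounded modulo $S(h)_{\mathbb R}$.*

*Moreover, (P) implies the description of $\overline T$ in Theorem A.*

*Proof.* Suppose $\overline T$ is analytic. Its dense subset $T$ is the complement of $\{t_1\cdots t_r=0\}$. So the irreducible components of $\overline T$ are the sets $\overline{C(h)}$, and they form a locally finite family. Given a sequence as in (P), we may therefore assume $h_k=A^{m_k}h$ for a fixed $h$. Put $S=S(h)$.

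Let $\ell$ be an integral linear form vanishing on $S$. Then $\ell(z)$ is a single-valued function on $C(h)$, and $e^{2\pi i\ell(z)}$ is a Laurent monomial in $t$. This monomial has winding number zero on every loop in $C(h)$. Hence it has order zero along every divisor of the normalization $\widetilde C$ of $\overline{C(h)}$, and is a unit on $\widetilde C$.

A proper analytic subset does not locally disconnect a normal space. So local logarithms of this unit extend $\ell(z)$ holomorphically to $\widetilde C$. Since $\widetilde C\to W$ is proper, $\ell(z)$ is bounded on bounded subsets of $C(h)$.

Applying this to all $\ell$ shows that $z_k+m_k$ is bounded modulo $S_{\mathbb C}$. Taking imaginary parts gives the required bound. Taking real parts shows that $m_k$ is bounded modulo $S_{\mathbb R}$. The map $\mathbb Z^r/S\to\mathbb R^r/S_{\mathbb R}$ has finite kernel and discrete image, so $h_k$ takes finitely many values. All have stabilizer $S$, and (P) follows.

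Conversely, assume (P). Every point of $T$ is $z\cdot[h]$ with $\operatorname{Re}z\in[0,1]^r$, so a bounded set meets only finitely many orbits. It remains to study a single orbit $C(h)$. Put $S=S(h)$. We claim that
$$z_k\cdot[h]\text{ bounded}\ \Longrightarrow\ z_k\text{ bounded modulo }S_{\mathbb C}.\tag{2}$$
Indeed, write $z_k=z_k'+m_k$ with $m_k\in\mathbb Z^r$ and $\operatorname{Re}z'_k\in[0,1]^r$. By (P), every subsequence has a further subsequence on which $m_k$ is constant modulo $S$ and $\operatorname{Im}z_k$ is bounded modulo $S_{\mathbb R}$.

For $m\in S$, both Jordan factors of $A^m$ fix $h$. Thus $N(m)h=0$, and $\alpha_\chi(m)\in\mathbb Z$ whenever $h_\chi\neq0$. By (1), the orbit $S_{\mathbb C}\cdot[h]$ is the image of the torus $G=S_{\mathbb C}/S$ under an injective monomial map. Its exponents are the forms $m\mapsto m_j$ and the forms $-\alpha_\chi$ with $h_\chi\neq0$.

The closure $Y$ of this orbit is therefore an affine toric variety, possibly non-normal, with normalization $Y_\sigma$. The map $G\to(\mathbb C^*)^r$ is finite, so the part of $Y$ over $(\mathbb C^*)^r$ is exactly $G$.

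Choose a complex linear complement $P$ of $S_{\mathbb C}$ in $\mathbb C^r$, and consider
$$\Phi:P\times Y\to W,\qquad (p,w)\mapsto p\cdot w.$$
Suppose $\Phi(p_k,w_k)$ is bounded. Approximating $w_k$ by points of $G$ and using (2), we see that $p_k$ is bounded. Then $w_k$ is bounded too.

So $\Phi$ is proper, and it is finite because its source is Stein. By Remmert's theorem its image $\overline{C(h)}$ is analytic. Over $(\mathbb C^*)^r$, the map $\Phi$ is the isomorphism $P\times G\to C(h)$. Hence $P\times Y_\sigma$ is the normalization of $\overline{C(h)}$. ∎

## 3. Proof of Theorem A

We show that (P) is equivalent to (a)–(c). Fix a conjugation-invariant norm on $H_{\mathbb C}$. We use three facts.

*Hoffman's bound* [H]. The distance from $y$ to a polyhedral cone $\{\ell_1\le0,\dots,\ell_q\le0\}$ is at most a constant times $\max(0,\ell_1(y),\dots,\ell_q(y))$.

*A norm bound.* For every lattice $\Lambda\subset H_\omega$ there is $c>0$ such that
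$$\prod_{\chi\in\omega}|g_\chi|\ge c\qquad(0\ne g\in\Lambda).\tag{3}$$
To see this, fix $\chi\in\omega$. The projector onto $H_\chi$ is defined over $\mathbb Q(\chi)$, and the components of $g$ are the conjugates of $g_\chi$. So $g_\chi$ has a nonzero coordinate. This coordinate is an algebraic number with bounded denominator, and the absolute value of its norm is bounded below.

*The stabilizer.* By the Jordan decomposition, every nonzero $h\in H_\omega$ satisfies
$$S(h)_{\mathbb R}=(K_\omega)_{\mathbb R}\cap\{y:N(y)h=0\}.\tag{4}$$

### 3.1. The conditions are sufficient

Assume (a)–(c), and take a sequence as in (P). Bounded changes of $z_k$ affect neither the hypothesis nor the conclusion. So we may take $z_k=iy_k$ with $y_k\in\mathbb R^r_{\ge0}$.

We have $S(h)_{\mathbb R}=\bigcap_\omega S(h_\omega)_{\mathbb R}$. A sequence that is bounded modulo each of finitely many subspaces is bounded modulo their intersection. We may therefore treat one $\omega$ at a time, and assume that the $h_k$ are nonzero vectors in a fixed lattice of $H_\omega$. By (1),
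$$e^{2\pi a_\chi(y_k)}e^{iN(y_k)}h_{k,\chi}\quad\text{is bounded for every }\chi\in\omega.\tag{5}$$

**Step 1: reduction to $y_k\in\Gamma_\omega$.** For each $k$, choose a monomial $N^\beta$ in the $N_j$, of maximal degree subject to $g_k=N^\beta h_k\ne0$. The vectors $g_k$ lie in a fixed lattice and are killed by all $N_j$.

Applying $N^\beta$ to (5) and using $|g_{k,\chi}|=|g_{k,\bar\chi}|$, we find that $e^{2\pi m_\chi(y_k)}|g_{k,\chi}|$ is bounded. Multiplying over $\chi$ and using (3) shows that $\delta_\omega(y_k)$ is bounded above. Now $\delta_\omega$ is a maximum of finitely many linear forms. By Hoffman's bound, after a bounded change we have $y_k\in\Gamma_\omega$.

By (b), $y_k\in(K_\omega)_{\mathbb R}$. By (a), $a_\chi(y_k)\le0$ for all $\chi$. Pass to a subsequence on which $a_\chi(y_k)$ is bounded for $\chi$ in a set $\Sigma$, and tends to $-\infty$ for the other $\chi$. Condition (a) gives $\Sigma\cup\overline\Sigma=\omega$, and (5) gives that
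$$e^{iN(y_k)}h_{k,\chi}\quad\text{is bounded for }\chi\in\Sigma.\tag{6}$$

**Step 2.** *Let $g\in H_\omega$. If $N(y_k)g_\chi$ is bounded for all $\chi\in\Sigma\cap\overline\Sigma$, then $N(y_k)g$ is bounded.*

By Hoffman's bound, $y_k$ is at bounded distance from a point $y_k'$ of the cone
$$\{y\in\Gamma_\omega:\ a_\chi(y)=0\ (\chi\in\Sigma),\quad N(y)g_\chi=0\ (\chi\in\Sigma\cap\overline\Sigma)\}.$$
For large $k$, we have $a_\chi(y'_k)<0$ for all $\chi\notin\Sigma$. The characters appearing in (c) at $y'_k$ are then exactly those of $\Sigma\cap\overline\Sigma$. So $N(y_k')g=0$, which proves the assertion.

**Step 3.** *Along a subsequence, $N^\beta h_k$ is constant and $N(y_k)N^\beta h_k$ is bounded, for every $\beta$.*

We use descending induction on $|\beta|$, adapting the induction in [S1, §4]. For large $|\beta|$ we have $N^\beta=0$.

Put $g_k=N^\beta h_k$. By induction, each $N_jg_k$ is constant and each $N(y_k)N_jg_k$ is bounded. So $y_k$ is at bounded distance from a point $\tilde y_k$ of the fixed real subspace on which all $N(y)N_jg_k$ vanish. Then
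$$e^{iN(\tilde y_k)}g_k=g_k+iN(\tilde y_k)g_k=g_k+iN(y_k)g_1+O(1).$$
By (6), it follows that
$$g_{k,\chi}+iN(y_k)g_{1,\chi}\quad\text{is bounded for }\chi\in\Sigma.\tag{7}$$

Let $\chi\in\Sigma\cap\overline\Sigma$. Conjugating (7) for $\bar\chi$ shows that $g_{k,\chi}-iN(y_k)g_{1,\chi}$ is also bounded. Hence $N(y_k)g_{1,\chi}$ is bounded. By Step 2, $N(y_k)g_k=N(y_k)g_1$ is bounded.

Now (7) bounds $g_{k,\chi}$ for $\chi\in\Sigma$, and conjugation bounds the remaining components. The $g_k$ lie in a lattice, so they are constant along a subsequence. This completes the induction.

For $\beta=0$ we find that $h_k=h$ is constant and $N(y_k)h$ is bounded. Together with $y_k\in(K_\omega)_{\mathbb R}$ and (4), this proves (P).

### 3.2. The conditions are necessary

Assume (P), and fix $y\in\Gamma_\omega$. Let $B=H_\omega\cap\bigcap_j\ker N_j$. This is a nonzero rational subspace, and its components $B_\chi$ all have the same dimension $b$.

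**Conditions (a) and (b).** For $s\ge0$, consider the symmetric convex body
$$\Omega_s=\{g\in B_{\mathbb R}:|g_\chi|\le Ce^{-2\pi s\,m_\chi(y)}\text{ for all }\chi\in\omega\}.$$
Its volume is $e^{-2\pi sb\,\delta_\omega(y)}\operatorname{vol}\Omega_0\ge\operatorname{vol}\Omega_0$. By (1), the points $(isy)\cdot[g]$ with $g\in\Omega_s$ are bounded uniformly in $s$.

Take $C$ large. By Minkowski's theorem, every $\Omega_s$ contains a nonzero vector of $B\cap H$. By (P), there is a sequence $s\to\infty$ along which this vector is a constant $h$ and $sy$ is bounded modulo $S(h)_{\mathbb R}=(K_\omega)_{\mathbb R}$. This gives (b). Since all $h_\chi$ are nonzero, it also gives $m_\chi(y)\le0$ for all $\chi$.

Suppose $\delta_\omega(y)<0$. Then the volumes tend to infinity, so for every $k\geq1$ some $\Omega_s$ contains a nonzero vector of $k(B\cap H)$. These vectors tend to infinity, contradicting (P). So $\delta_\omega(y)=0$, and (a) follows.

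**Condition (c).** Put $\Sigma=\{\chi\in\omega:a_\chi(y)=0\}$. By (a), $\Sigma\cup\overline\Sigma=\omega$, and $a_\chi(y)<0$ outside $\Sigma$.

Suppose $h$ violates (c). Choose $\beta$ of maximal degree with $N(y)N^\beta h\neq0$, and replace $h$ by a nonzero multiple of $N^\beta h$ lying in $H$. Then $w=N(y)h$ is a nonzero vector of $B_{\mathbb R}$, and $w_\chi=0$ for $\chi\in\Sigma\cap\overline\Sigma$. So the formulas
$$u_\chi=-iw_\chi\quad(\chi\in\Sigma),\qquad u_\chi=iw_\chi\quad(\chi\in\overline\Sigma)$$
are consistent and define a nonzero real vector $u\in B_{\mathbb R}$.

Choose $b_k\in B\cap H$ with $b_k-ku$ bounded, and put $h_k=h+b_k$. Then
$$e^{ikN(y)}h_k=h+b_k+ikw=k(u+iw)+O(1).$$
The components in $\Sigma$ are bounded. The others are $O(k)$, and in (1) they are multiplied by exponentially small factors. Thus $(iky)\cdot[h_k]$ is bounded while $h_k\to\infty$. This contradicts (P) and completes the proof of Theorem A. ∎

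### 3.3. Proof of the Corollary

In cases (1) and (3), all $a_\chi$ are nonnegative on $\mathbb R^r_{\ge0}$. So $\Gamma_\omega$ is the face spanned by the basis vectors $e_j$ such that $\operatorname{Re}\alpha_{\chi,j}=0$ for every $\chi\in\omega$. All these $a_\chi$ vanish on that face, so (a) and (c) hold.

For such $j$, the number $\chi_j=e^{-2\pi i\alpha_{\chi,j}}$ is totally positive. Condition (b) says that it is a root of unity, that is, $\chi_j=1$. In case (1), every totally positive eigenvalue arises in this way. In case (3), $\operatorname{Re}\alpha_{\chi,j}=0$ already forces $\chi_j=1$.

In case (2), every $e_j$ lies in $\Gamma_\omega$. Condition (a) makes $\chi_j$ real and positive, and (b) makes it a root of unity. So $\chi_j=1$. The converse is immediate. ∎

## 4. Proof of Theorem B

Besides Grauert's direct image theorem, we use two results.

* An increasing sequence of coherent subsheaves of a coherent analytic sheaf is stationary on every compact set [GR, Chapter 5].
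* Let $\pi:(\mathbb C^n,0)\to(\mathbb C^n,0)$ be holomorphic with Jacobian not identically zero. If $f$ is a formal power series and $f\circ\pi$ converges, then $f$ converges (Gabrielov [G]; Eakin–Harris [EH]).

Near a point $p\in X'$ we use the local model of §1.2, centred at $p$, with residue eigenvalues having real parts in $[0,1)$. Since $R_j$ has no nonzero integer eigenvalue, $A_jh=h$ if and only if $R_jh=0$. So the single-valued flat sections are exactly the constant vectors killed by all $R_j$.

The constant covectors $\lambda$ generate $\mathcal L$. For $j\le r$,
$$\nabla_{\partial/\partial t_j}(t^\beta\lambda)=t^{\beta-e_j}\,\lambda\circ(\beta_j-R_j).\tag{8}$$

**Construction of $\varepsilon_k$.** Vector fields on $X$ lift to meromorphic vector fields on $X'$ with poles along $D$. So, locally, $\mathcal F_k$ is a finitely generated subsheaf of some $\pi_*(\mathcal L(mD))$, and it is coherent.

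A section of $j_*\mathcal H$ pairs holomorphically with $\mathcal L$ on $X'$. Since $\pi_*\mathcal O_{X'}=\mathcal O_X$, it pairs holomorphically with $\mathcal F_0$. Being flat, it then pairs holomorphically with every $\mathcal F_k$. This defines $\varepsilon_k$.

**Step 1: choice of $k$.** Let $\mathcal G_k$ be the image of $\pi^*\mathcal F_k$ in the sheaf $\mathcal L(*D)$ of sections with poles along $D$. Put $\mathcal G=\bigcup\mathcal G_k$. By the chain rule, holomorphic vector fields on $X'$ map $\mathcal G_k$ into $\mathcal G_{k+1}$.

On the compact set $K=\pi^{-1}(\overline{X_0})$, the Nullstellensatz gives $\mathcal L(-cD)\subset\mathcal G_0$ for some $c\ge0$. The matrix $\beta_j-R_j$ is invertible for $\beta_j\ge1$, so repeated use of (8) gives $\mathcal L\subset\mathcal G_{nc}$ on $K$. Also, the coherent subsheaves $\mathcal G_k\cap\mathcal L(D)$ of $\mathcal L(D)$ are stationary on $K$. Hence, for all large $k$,
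$$\mathcal L\subset\mathcal G_{k-1},\qquad \mathcal G\cap\mathcal L(D)\subset\mathcal G_k\qquad\text{on }K.\tag{9}$$
Fix such a $k$. Steps 2–4 prove the following.

> **Claim.** If a sequence $e_m\in T$ converges in $\mathbb V(\mathcal F_k)$ to a point over $x\in X_0$, then a subsequence lies on a single section of $j_*\mathcal H$ near $x$.

Since $\pi$ is proper, we may assume that the base points of the $e_m$ converge in $X'$ to a point $p$ over $x$. Every element of the stalk $\mathcal G_{k,p}$ is then bounded on the sequence.

**Step 2: a subsequence lies on one flat section near $p$.** Let $v_m\in H_{\mathbb C}$ be the fibre coordinate of $e_m$. Choose its coordinates $z_j$ with real parts in $[0,1]$, and put $y_j=\operatorname{Im}z_j$; we suppress the index $m$ on these. With $Q_j=e^{2\pi iz_jR_j}$, the vector $h_m=Q_1\cdots Q_rv_m$ lies in $H$.

By (8) and (9), $\mathcal G_{k,p}$ contains $\lambda$ and $t_j^{-1}\lambda\circ R_j$ for every constant covector $\lambda$. Therefore
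$$v_m=O(1),\qquad R_jv_m=O(e^{-2\pi y_j}).$$
After passing to a subsequence and renumbering, $y_1\ge\dots\ge y_r\to\infty$.

Let $d=\operatorname{rk}H$. The eigenvalues of $R_j$ have nonnegative real part, so $\|e^{2\pi i\zeta R_j}\|=O((1+\operatorname{Im}\zeta)^d)$ on the half-strip $0\le\operatorname{Re}\zeta\le1$, $\operatorname{Im}\zeta\ge0$. Telescoping gives
$$h_m-v_m=\sum_{j=1}^rQ_{j+1}\cdots Q_r\cdot2\pi i\int_0^{z_j}e^{2\pi i\zeta R_j}R_jv_m\,d\zeta .$$
By the ordering, the $j$-th term is bounded by a polynomial in $y_j$ times $e^{-2\pi y_j}$. So $h_m-v_m\to0$.

Hence $h_m$ is bounded, and along a subsequence it is a constant $h\in H$. Moreover $R_jh=\lim R_jv_m=0$. Thus $h$ is a single-valued flat section near $p$, and the $e_m$ lie on it.

If $\pi$ is the identity and $\mathcal F_0=\mathcal L$, this already proves the Claim with $k=1$, at every point of $X$.

**Step 3: $\langle s,h\rangle$ is holomorphic at $p$ for every $s\in\mathcal G_p$.** These functions have poles only along $D$. They form an $\mathcal O_{X',p}$-module that is stable under differentiation.

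Suppose one of them has a pole along $t_j=0$. Multiplying by a monomial gives $g/t_j$, with $g$ holomorphic and $g|_{t_j=0}\not\equiv0$. Differentiating in the other variables makes the numerator a unit. So there is $s\in\mathcal G_p$ with $\langle s,h\rangle=1/t_j$.

We now lower the pole order of $s$. Write $s=\sum t^\beta\lambda_\beta$, with all $\beta_i\ge-b$. For $i\le r$, let $q_i$ be the product of the characteristic polynomials of the matrices $l-R_i$, over the integers $-b\le l\le-2$. The roots of $q_i$ have real part at most $-2$. Put
$$s'=\prod_{i\le r}q_i\bigl(\nabla_{t_i\partial/\partial t_i}\bigr)\,s\ \in\mathcal G_p .$$
By (8) and the Cayley–Hamilton theorem, all terms with some $\beta_i\le-2$ disappear. So $s'\in\mathcal L(D)_p$, and (9) gives $s'\in\mathcal G_{k,p}$. But
$$\langle s',h\rangle=\frac{q_j(-1)\prod_{i\ne j}q_i(0)}{t_j}$$
has nonzero numerator, so $s'$ is unbounded on the sequence. This is a contradiction.

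**Step 4: $h$ descends to a neighbourhood of $x$.** Choose coordinates $\xi$ centred at $x$. Write $\partial_i$ for the corresponding covariant derivatives, and $\pi_i=\xi_i\circ\pi$. For $s\in\bigcup_l\mathcal F_{l,x}$, the function $u_s=\langle\pi^*s,h\rangle$ is holomorphic at $p$ by Step 3. Since $h$ is flat,
$$du_s=\sum_iu_{\partial_is}\,d\pi_i.$$
Define the formal series
$$\phi(s)=\sum_\gamma u_{\partial^\gamma s}(p)\,\xi^\gamma/\gamma!\,.$$
It satisfies $\partial_i\phi(s)=\phi(\partial_is)$.

The formal series $\rho_s=u_s-\phi(s)\circ\pi$ vanish at $p$ and satisfy $d\rho_s=\sum_i\rho_{\partial_is}\,d\pi_i$. If they all vanish to order at least $l$, they therefore all vanish to order at least $l+1$. So they are zero, and $\phi(s)\circ\pi=u_s$. By the theorem of Gabrielov and Eakin–Harris, $\phi(s)$ converges.

Composition with $\pi$ is injective on $\mathcal O_{X,x}$, so $\phi$ is $\mathcal O_{X,x}$-linear. By coherence, it defines a homomorphism $\mathcal F_1\to\mathcal O_X$ on a small ball $\Omega$ around $x$. After shrinking $\Omega$, the identity $\partial_i\phi(s)=\phi(\partial_is)$ holds there for a set of generators $s$ of $\mathcal F_0$.

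On $\Omega\cap U$, the homomorphism $\phi$ is therefore a flat section of $\mathcal V$. It agrees with $h$ near $p$. Since $\Omega\cap U$ is connected, it is integral everywhere. This proves the Claim.

**Step 5: $\varepsilon_k$ is a closed embedding.** It is an immersion, because locally on $E$ it is a section of the projection to $X$.

For injectivity, let $h$ be a nonzero element of $(j_*\mathcal H)_x$, and choose $p$ over $x$. Near $p$, the section $h$ is a nonzero constant vector. So some $\lambda\in\mathcal L_p\subset\mathcal G_{k,p}$ has $\langle\lambda,h\rangle(p)\ne0$. Hence some $s\in\mathcal F_{k,x}$ has $\langle s,h\rangle(x)\ne0$. As $\varepsilon_k$ is additive on fibres, it is injective. In particular, $E|_{X_0}$ is Hausdorff.

For properness, let $e_m\in E$ be a sequence whose image converges to a point over $x$. Represent $e_m$ by a section over a ball $\Omega_m$, with the balls shrinking to $x$. Choose $e'_m\in T$ on this section so that $\varepsilon_k(e_m')$ has the same limit.

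By the Claim, a subsequence of the $e_m'$ lies on one section $h$ near $x$. Since $\Omega_m\cap U$ is connected, the corresponding $e_m$ also lie on $h$ for large $m$. They therefore converge in $E$.

A proper injective immersion is a closed embedding. Since $T$ is dense in $E$, the image is $\overline T$. ∎

## 5. Sharpness

### 5.1. The three conditions of Theorem A

In one variable, monodromy $-1$ with residue $-\tfrac12$ violates only (a). The monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with the $[0,1)$ extension, violates only (b).

For (c), take $r=3$. Put $\zeta=e^{-2\pi i/5}$, $\theta=\zeta+\zeta^{-1}>0$ and $H=\mathbb Z[\zeta]^2$. Let $J(u,v)=(0,u)$, and define
$$A_1=\zeta(1+\theta J),\qquad A_2=\zeta(1-J),\qquad A_3=\zeta^{-1}.$$
The characters are $(\zeta^p,\zeta^p,\zeta^{-p})$ for $p=1,2,3,4$. With $\ell=(y_1+y_2-y_3)/5$, give them the respective exponents
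$$\ell,\qquad 2\ell,\qquad -2\ell-(y_1+y_2+y_3),\qquad -6\ell.$$

On $\mathbb R^3_{\ge0}$ we get $\delta_\omega=\max(6\ell,-8\ell)$. So $\Gamma_\omega$ is cut out by $\ell=0$, and (a) and (b) hold. For nonzero $y\in\Gamma_\omega$, the characters appearing in (c) are those with $p=1,4$. On them, $N(y)=(\theta y_1-y_2)J$.

Thus (c) fails exactly on the irrational ray through $(1,\theta,1+\theta)$. This ray lies in no proper face of the orthant. So $\overline T$ is analytic over the complement of the origin, but over no neighbourhood of the origin, although the monodromy is quasi-unipotent.

### 5.2. Other logarithmic extensions

Beyond Deligne extensions, the problem involves Diophantine approximation. Let $\theta$ be any real irrational number. Extend the trivial local system $\mathbb Z^2$ on the punctured disc using the fibre coordinates $(t^{-2}(h_1-\theta h_2),\,th_2)$.

Each component has analytic closure, so $\overline T$ is analytic exactly when the components form a locally finite family. This means that, for every $C$, the inequality $|h_1-\theta h_2|\le C/h_2^{2}$ has finitely many integer solutions with $h_2\ne0$. That is true for algebraic $\theta$ by Roth's theorem [R], and false for Liouville numbers.

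### 5.3. The hypotheses of Theorem B

**Proposition C.**

1. *There is a local system on the complement of finitely many lines through $0\in\mathbb C^2$, unipotent around each line, with the following property. If a coherent sheaf $\mathcal F$ on $\mathbb C^2$ agrees outside $0$ with the dual of the canonical extension, then the closure of $T$ in $\mathbb V(\mathcal F)$ is not analytic.*
2. *Let $X$ be the affine cone over a smooth plane cubic. There is a unipotent local system of rank two on $U=X\setminus\{0\}$ whose closure in $\mathbb V(\mathcal F)$ is not analytic for any coherent extension $\mathcal F$ of $\mathcal V^\vee$.*

So the direct analogue of Schnell's theorem fails without normal crossings, and Theorem B fails for normal singular bases.

*Proof.* Let $C$ be $\mathbb P^1$ in case (1) and the cubic in case (2). Let $X$ be its affine cone, which is normal, and let $q:X\setminus\{0\}\to C$ be the projection. Bars denote canonical extensions to $C$. We first construct an extension of local systems with unipotent local monodromy,
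$$0\to\mathcal W\to\mathcal K\xrightarrow{\,e\,}\mathbb Z\to0,$$
on the complement of a finite set $\Sigma\subset C$, such that $e:\overline{\mathcal K}\to\mathcal O_C$ has no holomorphic splitting.

By Deligne's comparison theorem [D, II.6], the cohomology of $\mathcal W_{\mathbb C}$ is computed by the complex $\overline{\mathcal W}\to\overline{\mathcal W}\otimes\Omega^1_C(\Sigma)$. This gives an exact sequence
$$H^1(C\setminus\Sigma,\mathcal W_{\mathbb C})\to H^1(C,\overline{\mathcal W})\to H^1\bigl(C,\overline{\mathcal W}\otimes\Omega_C^1(\Sigma)\bigr).$$
The first map sends the class of $\mathcal K$ to the class of $\overline{\mathcal K}$. Integral classes span its source, so it suffices to make this map nonzero.

For the cubic, take $\mathcal W=\mathbb Z$ and $\Sigma=\emptyset$. For $\mathbb P^1$, take $\mathcal W=R^1f_*\mathbb Z$, where $f$ is an elliptic K3 surface whose singular fibres are nodal. Then $\overline{\mathcal W}$ has the quotient $R^1f_*\mathcal O=\mathcal O(-2)$, so the middle group is nonzero. Enlarging $\Sigma$ kills the last group and leaves $\overline{\mathcal W}$ unchanged.

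Put $\mathcal H=q^{-1}\mathcal K^\vee$. It has the global section $e$, and $\mathcal F=q^*\overline{\mathcal K}$ outside $0$. For a section $s$ of $\mathcal F$ near $0$, the function $\langle s,e\rangle$ extends across $0$ by normality. So $e$ defines a section of $\mathbb V(\mathcal F)$ over $X$.

Average $s$ over the circle action on the punctured cone. The result is constant along the fibres of $q$, so it is the pullback of a global section $s_0$ of $\overline{\mathcal K}$. By the mean value property, $e(s_0)$ is the constant $\langle s,e\rangle(0)$. This constant is zero, because $e$ does not split.

Hence all the sections $me$, $m\in\mathbb Z$, pass through the zero point of the fibre over $0$. If $\overline T$ were analytic, it would have pure dimension two, and these sections would be infinitely many irreducible components through one point. That is impossible. ∎

## References

[D] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970.

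[EH] P. M. Eakin and G. A. Harris, *When Φ(f) convergent implies f is convergent*, Math. Ann. 229 (1977), 201–210.

[G] A. M. Gabrielov, *Formal relations between analytic functions*, Math. USSR Izv. 7 (1973), 1056–1088.

[GR] H. Grauert and R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[H] A. J. Hoffman, *On approximate solutions of systems of linear inequalities*, J. Res. Nat. Bur. Standards 49 (1952), 263–265.

[R] K. F. Roth, *Rational approximations to algebraic numbers*, Mathematika 2 (1955), 1–20.

[S1] C. Schnell, *Canonical extensions of local systems*, arXiv:0710.2869.

[S2] C. Schnell, *Complex analytic Néron models for arbitrary families of intermediate Jacobians*, Invent. Math. 188 (2012), 1–81; arXiv:0910.0662.

[S3] C. Schnell, *The extended locus of Hodge classes*, arXiv:1401.7303.

[SS] M. Saito and C. Schnell, *A variant of Néron models over curves*, arXiv:0909.4276.
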